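\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TC}[2]{TC^{#1,#2}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{Effective topological complexity of surfaces\\ and aspherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the antipodal involution on a closed orientable surface of genus at least two has maximal effective topological complexity. This decides the value left open by Cadavid-Aguilar and Gonz\'alez. More generally, we compute the invariant for all free finite group actions on finite aspherical complexes with non-elementary hyperbolic fundamental group, and for all actions of prime order on closed orientable surfaces. For arbitrary finite groups acting on such surfaces, we compute it for all but four orbit spaces. We also determine the topological complexity of torsion-free subgroups of finite index in $\Out(F_r)$.
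\end{abstract}

\section{Introduction}

To plan the motions of a mechanical system with configuration space $X$ is to assign a path to every pair of states. Such an assignment can seldom be made continuously, and Farber's \textit{topological complexity} $TC(X)$ \cite{Farber} counts the continuous local rules that are needed. When a finite group $G$ acts on $X$, states in one orbit may be interchangeable in practice, and a planner may be permitted to jump between them. The resulting count is the \textit{effective topological complexity} $\TC{G}{\infty}(X)$ of B{\l}aszczyk and Kaluba \cite{BK}. It is at most $TC(X)$, and one would like to know which symmetries make it smaller.

Surfaces are the first test. Let $\Sigma_g$ be the closed orientable surface of genus $g\geq 2$, so that $TC(\Sigma_g)=5$. For the free orientation-reversing (``antipodal'') involution, Cadavid-Aguilar and Gonz\'alez \cite{CG} proved that $\TC{\Z/2}{\infty}(\Sigma_g)$ is $4$ or $5$, and left the exact value open. Their estimate is also the one recorded in Grant's survey \cite{Grant}. The following system shows that the answer must depend on the symmetry.

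\begin{example}
The shapes of a planar pentagon with five labelled bars of unit length, taken up to translation and rotation, form the surface $\Sigma_4$ \cite{KM}. Passing to the mirror image is a free involution, because no such pentagon lies on a line. Shifting the labels cyclically is an action of $\Z/5$ with four fixed points, the regular pentagons and pentagrams, and its orbit space is a sphere. It follows from our results that mirror symmetry is of no help: five rules are still needed. The cyclic symmetry lowers the number of rules to three.
\end{example}

We show that maximality of $\TC{G}{\infty}(X)$ is decided by a single class coming from $\pi_1(X/G)$ (Theorem~\ref{thm:criterion}), and we prove a lower bound which applies when this group has cyclic centralizers (Theorem~\ref{thm:lower}). The bound settles the antipodal case (Corollary~\ref{cor:antipodal}), together with every free action on an aspherical complex with non-elementary hyperbolic fundamental group (Theorem~\ref{thm:hyperbolic}). Combined with explicit planners, it shows that an action on a closed orientable surface has $\TC{G}{\infty}=5$ if the orbit space is closed with negative Euler characteristic, and $\TC{G}{\infty}\leq 3$ in all other cases (Theorem~\ref{thm:surfaces}). A second lower bound gives the topological complexity of torsion-free subgroups of finite index in $\Out(F_r)$ (Theorem~\ref{thm:out}).

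\section{Preliminaries}

\subsection{Sectional category}

The \textit{sectional category} $\secat(p)$ of a fibration $p\colon E\to B$ is the least number of open sets which cover $B$ and over each of which $p$ has a section. All our invariants are non-reduced; those of \cite{CG} are smaller by one. We use the following facts.

\begin{theorem}[Schwarz \cite{Schwarz}; see also \cite{CF}]\label{thm:schwarz}
Let $p\colon E\to B$ be a fibration over a finite connected complex of dimension $m$, with non-empty fibre $F$.
\begin{enumerate}
\item[\textnormal{(1)}] $\secat(p)\leq \ell$ if and only if the fibrewise join of $\ell$ copies of $p$ has a section.
\item[\textnormal{(2)}] If some product of $\ell$ classes in $\ker p^*$ is non-zero, then $\secat(p)>\ell$.
\item[\textnormal{(3)}] $\secat(p)\leq m+1$. For $m\geq 3$, equality holds if and only if $\theta^m\neq 0$, where $\theta\in H^1(B;\widetilde H_0(F))$ is the first obstruction to a section.
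\item[\textnormal{(4)}] If $F$ is path-connected, then $\secat(p)\leq m/2+1$.
\end{enumerate}
\end{theorem}

The class $\theta$ depends only on the covering of $B$ with fibre $\pi_0(F)$ determined by $p$.

\subsection{Effective topological complexity}

Throughout, $G$ is a finite group acting simplicially on a finite connected complex $X$. Only the orbits matter, so we assume that the action is faithful. Write $q\colon X\to Q=X/G$ for the orbit map, and set
\[ \pi=\pi_1(X),\qquad \Gamma=\pi_1(Q),\qquad R=\{(x,y)\in X\times X \mid q(x)=q(y)\}. \]
Let $\mathcal{P}_k(X)$ be the space of $k$-tuples of paths $(\gamma_1,\ldots,\gamma_k)$ in $X$ such that $(\gamma_i(1),\gamma_{i+1}(0))\in R$ for $i<k$. The map
\[ e_k\colon \mathcal{P}_k(X)\to X\times X,\qquad e_k(\gamma_1,\ldots,\gamma_k)=(\gamma_1(0),\gamma_k(1)), \]
is a fibration, and its local sections are called \textit{$(G,k)$-motion planners}. Following \cite{BK}, put $\TC{G}{k}(X)=\secat(e_k)$ and $\TC{G}{\infty}(X)=\min_k\TC{G}{k}(X)$. In particular, $\TC{G}{1}(X)=TC(X)$.

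\begin{theorem}[{\cite[Sections 3--5]{BK}}]\label{thm:BK}
\begin{enumerate}
\item[\textnormal{(1)}] If $H\subseteq G$ is a subgroup, then $\TC{G}{k}(X)\leq\TC{H}{k}(X)$.
\item[\textnormal{(2)}] If some product of $\ell$ elements in the kernel of the cup product map $H^*(Q;\Q)\otimes H^*(Q;\Q)\to H^*(Q;\Q)$ is non-zero, then $\TC{G}{\infty}(X)>\ell$.
\item[\textnormal{(3)}] A free involution on a sphere $S^n$, $n\geq 1$, has $\TC{\Z/2}{\infty}(S^n)=2$.
\item[\textnormal{(4)}] If $X$ is the double of a space $Y$ along a closed subspace, and $\Z/2$ exchanges the two copies, then $\TC{\Z/2}{\infty}(X)\leq TC(Y)$.
\end{enumerate}
\end{theorem}

Three further lines of work are close to ours.
\begin{itemize}
\item Cadavid-Aguilar and Gonz\'alez \cite{CG} obtain their lower bound from an explicit triple product with twisted coefficients. The antipodal torus is treated in \cite{CGGI}. Balzer and Torres-Giese \cite{BT} study reflections, rotations and antipodal maps of surfaces.
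\item Farber and Mescher \cite{FM} determined $TC$ of torsion-free hyperbolic groups up to one, and Dranishnikov \cite{Dr} showed that it is maximal in the non-elementary case. Our Theorem~\ref{thm:lower} adapts their use of centralizers, in the equivariant form of \cite{FGLO} and \cite{Li}, to paths with jumps.
\item Grant, Lupton and Oprea \cite{GLO} bound $TC$ from below using two subgroups whose conjugates meet trivially. Proposition~\ref{prop:free} is the effective form of their bound.
\end{itemize}

\section{The fundamental group of the orbit space}

Let $\rho\colon M\to X\times X$ be the covering whose fibre over $(x,y)$ is the set of homotopy classes of paths in $Q$ from $q(x)$ to $q(y)$. Its fibre over the base point is $\Gamma$. The group $\pi\times\pi$ acts on this fibre through the action
\[ (a,b)\cdot g=agb^{-1} \]
of $\Gamma\times\Gamma$ on $\Gamma$. The paths making up an element of $\mathcal{P}_k(X)$ concatenate after projection to $Q$. This defines a map $\mathcal{P}_k(X)\to M$ over $X\times X$.

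\begin{lemma}\label{lem:R}
An open set $U\subseteq X\times X$ admits a $(G,2)$-motion planner if and only if its inclusion is homotopic to a map into $R$.
\end{lemma}

\begin{proof}
Reversing $\gamma_1$ identifies $\mathcal{P}_2(X)$ with the space of paths in $X\times X$ which start in $R$. Under this identification $e_2$ is the end point map.
\end{proof}

\begin{lemma}\label{lem:components}
The map $\mathcal{P}_2(X)\to M$ induces a bijection between the path components of each fibre of $e_2$ and the points of the corresponding fibre of $\rho$.
\end{lemma}

\begin{proof}
Let $\widehat\Gamma$ be the group of all lifts of elements of $G$ to the universal cover $\widetilde X$. Let $E\subseteq\widehat\Gamma$ be the normal subgroup generated by the elements which have a fixed point. By Armstrong's theorem \cite{Armstrong}, $\widetilde X/E$ is the universal cover $\widetilde Q$ of $Q$, with deck group $\widehat\Gamma/E\cong\Gamma$.

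The fibre of $e_2$ is the homotopy fibre of the inclusion $R\to X\times X$. Its components therefore correspond to the components of the preimage $\widetilde R$ of $R$ in $\widetilde X\times\widetilde X$. The set $\widetilde R$ is the locally finite union of the graphs of the elements of $\widehat\Gamma$. Each graph is closed and connected, and the graphs of $\gamma$ and $\gamma'$ meet exactly when $\gamma^{-1}\gamma'$ has a fixed point. So the components of $\widetilde R$ correspond to the cosets $\gamma E$.

In the same way, the points of the fibre of $\rho$ correspond to the graphs of deck transformations in $\widetilde Q\times\widetilde Q$. The graph of $\gamma$ maps into the graph of $\gamma E$, and the claim follows.
\end{proof}

Let $\theta$ be the first obstruction to a section of $\rho$. It is the pull-back to $X\times X$ of the canonical class of $\Gamma\times\Gamma$ introduced by Costa and Farber \cite{CF}. For trivial $G$, part (2) of the next theorem is their criterion for maximality of $TC$.

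\begin{theorem}\label{thm:criterion}
Let $n=\dim X$.
\begin{enumerate}
\item[\textnormal{(1)}] $\secat(\rho)\leq\TC{G}{\infty}(X)$.
\item[\textnormal{(2)}] If $n\geq 2$, then $\TC{G}{\infty}(X)=2n+1$ if and only if $\theta^{2n}\neq 0$.
\item[\textnormal{(3)}] If $Q$ is simply connected, then $\TC{G}{2}(X)\leq n+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A local section of $e_k$ projects to a local section of $\rho$.

(2) By Lemma~\ref{lem:components}, $\theta$ is also the first obstruction to a section of $e_2$. Theorem~\ref{thm:schwarz}(3) now shows that $\secat(\rho)=\secat(e_2)=2n+1$ if $\theta^{2n}\neq0$, and that $\secat(e_2)\leq 2n$ otherwise. Apply (1).

(3) The fibre of $e_2$ is connected by Lemma~\ref{lem:components}, so Theorem~\ref{thm:schwarz}(4) applies.
\end{proof}

\section{Lower bounds for $\TC{G}{\infty}$}

Write $\Pi=\Gamma\times\Gamma$, and let $J_\ell$ be the join of $\ell$ copies of the $\Pi$-set $\Gamma$. It is a simplicial complex of dimension $\ell-1$. The group $\Pi$ preserves each of the $\ell$ copies, so an element which preserves a simplex fixes its vertices. We write $H^*_\Pi$ for the cohomology of the Borel construction.

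Suppose that $\TC{G}{\infty}(X)\leq\ell$. By Theorems~\ref{thm:criterion}(1) and~\ref{thm:schwarz}(1), the bundle over $X\times X$ with fibre $J_\ell$ has a section. Equivalently:
\begin{equation}\label{eq:lift}
\text{the classifying map } c\colon X\times X\to B\Pi \text{ lifts to } E\Pi\times_\Pi J_\ell .
\end{equation}

\begin{theorem}\label{thm:lower}
Suppose that $\Gamma=\pi_1(X/G)$ has finite cohomological dimension $d$, and that the centralizer of each non-trivial element of $\Gamma$ is cyclic. Let $V$ be a $\Pi$-module and let $m>\max\{d,2\}$. If $c^*\colon H^m(\Pi;V)\to H^m(X\times X;V)$ is non-zero, then
\[ \TC{G}{\infty}(X)>m. \]
\end{theorem}

\begin{proof}
Put $J=J_m$. In view of \eqref{eq:lift}, it suffices to show that the natural map $H^m(\Pi;V)\to H^m_\Pi(J;V)$ is zero.

The group $\Gamma$ is torsion-free. Each non-trivial element lies in a unique maximal cyclic subgroup, namely its centralizer. Such a subgroup $C$ is its own normalizer. Indeed, if $x\neq 1$ normalizes $C$, then $x^2$ centralizes $C$, so $x^2\in C$. Hence $x$ lies in the centralizer of $x^2$, which is $C$.

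Let $Y$ be the following graph. Its vertices are the one-element subsets of $\Gamma$ and the cosets $gC$ of maximal cyclic subgroups $C$. Its edges are the inclusions $\{g\}\subset gC$. The group $\Pi$ acts on $Y$ by $(a,b)\cdot S=aSb^{-1}$. Up to conjugation, the stabilizers are:
\begin{itemize}
\item the diagonal copy of $\Gamma$, for the vertex $\{1\}$;
\item $C\times C\cong\Z^2$, for the vertex $C$;
\item the diagonal copy of $C\cong\Z$, for the edge $\{1\}\subset C$.
\end{itemize}
For the second item, note that $aCb^{-1}=C$ forces $bCb^{-1}=C$, so that $b\in C$ and then $a\in C$. The Mayer--Vietoris sequence of an action on a graph now gives
\begin{equation}\label{eq:Y}
H^m_\Pi(Y;V)=0,\quad\text{because } m>\max\{d,2\}.
\end{equation}

Let $J'\subseteq J$ be the subcomplex of simplices with non-trivial stabilizer. For a simplex $\sigma$ of $J'$, let $S(\sigma)\subseteq\Gamma$ be the set of group elements which occur as its vertices. Choose $(a,b)\neq(1,1)$ fixing $\sigma$. Then $a=gbg^{-1}$ for every $g\in S(\sigma)$. Thus $b\neq1$, and $g^{-1}h$ commutes with $b$ for all $g,h\in S(\sigma)$. So $S(\sigma)$ is either a single element or a subset of a unique coset $gC$.

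Send $\sigma$ to the corresponding vertex of $Y$. This assignment is equivariant and preserves inclusions, so it defines a $\Pi$-map from the barycentric subdivision of $J'$ to $Y$. By \eqref{eq:Y}, the map $H^m(\Pi;V)\to H^m_\Pi(J';V)$ is zero.

Finally, $\Pi$ acts freely on the simplices of $J$ outside $J'$, and these have dimension at most $m-1$. Hence $H^m_\Pi(J,J';V)=0$, and the restriction map $H^m_\Pi(J;V)\to H^m_\Pi(J';V)$ is injective. This completes the proof.
\end{proof}

\begin{proposition}\label{prop:free}
Let $Z\to X\times X$ be a map from a connected complex, and let $\Lambda\subseteq\Pi$ be the image of $\pi_1(Z)$. Suppose that $\Lambda$ acts freely on $\Gamma$, and that $H^m(\Lambda;V)\to H^m(Z;V)$ is non-zero for some $\Lambda$-module $V$. Then $\TC{G}{\infty}(X)>m$.
\end{proposition}

\begin{proof}
The group $\Lambda$ acts freely on $J_\ell$. If $\TC{G}{\infty}(X)\leq\ell$, then by \eqref{eq:lift} the map $Z\to B\Lambda$ factors up to homotopy through $J_\ell/\Lambda$. This complex has dimension $\ell-1$, so $m\leq\ell-1$.
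\end{proof}

\section{Calculations of $\TC{G}{\infty}$}

\subsection{Free actions on aspherical spaces}

In this subsection $X$ is aspherical and $G$ acts freely. Then $Q$ is aspherical, and $\pi$ has finite index in $\Gamma$. Both groups have the same cohomological dimension $d$. The bound $TC(X)\leq\operatorname{cat}(X\times X)$ of \cite{Farber} gives
\begin{equation}\label{eq:upper}
\TC{G}{\infty}(X)\leq TC(X)\leq 2d+1 .
\end{equation}

\begin{theorem}\label{thm:hyperbolic}
If $\pi$ is a non-elementary hyperbolic group, then
\[ \TC{G}{\infty}(X)=2\cd(\pi)+1 . \]
The same holds whenever $\Gamma$ is not cyclic and all its non-trivial elements have cyclic centralizers.
\end{theorem}

\begin{proof}
In the first case $\Gamma$ is a non-elementary torsion-free hyperbolic group, so it satisfies the second hypothesis. If $d=1$, then $\Gamma$ is free of rank at least two, and Theorem~\ref{thm:BK}(2) gives the lower bound $3$.

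Let $d\geq2$. The $\pi$-module $D=H^d(\pi;\Z\pi)$ is non-zero and finitely generated, and
\[ H^{2d}(\pi\times\pi;\Z[\pi\times\pi])\cong D\otimes_\Z D . \]
Either $D\otimes\Q\neq0$, or $D$ has finite exponent and $D/pD\neq0$ for some prime $p$. In both cases $D\otimes_\Z D\neq0$.

Let $V$ be the $\Pi$-module coinduced from $\Z[\pi\times\pi]$. Shapiro's isomorphism $H^{2d}(\Pi;V)\cong H^{2d}(\pi\times\pi;\Z[\pi\times\pi])$ factors through restriction to $\pi\times\pi$. Hence $c^*$ is non-zero in degree $2d>\max\{d,2\}$. Theorem~\ref{thm:lower} and \eqref{eq:upper} finish the proof.
\end{proof}

\begin{corollary}\label{cor:antipodal}
For every $g\geq2$, the antipodal involution has $\TC{\Z/2}{\infty}(\Sigma_g)=5$. In the reduced convention of \cite{CG}, the value is $4$.\qed
\end{corollary}

The next result concerns groups whose centralizers are far from cyclic.

\begin{theorem}\label{thm:out}
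If $\Gamma$ is a subgroup of finite index in $\Out(F_r)$, $r\geq3$, then $\TC{G}{\infty}(X)=4r-5$. In particular, every torsion-free subgroup of finite index in $\Out(F_r)$ has topological complexity $4r-5$.
\end{theorem}

\begin{proof}
By \cite{CV}, such a torsion-free subgroup has a finite classifying complex and $d=2r-3$. So \eqref{eq:upper} is the required upper bound.

Let $a,b,x_1,\ldots,x_{r-2}$ be a basis of $F_r$, and put $w=aba^{-1}b^{-1}$. Let $\tau_1$ send $b$ to $ba$, and let $\tau_2$ send $a$ to $ab$, each fixing the other basis elements. Both automorphisms fix $w$. Consider two subgroups of $\Out(F_r)$:
\begin{itemize}
\item $A$, generated by $\tau_1\tau_2$ and the maps which fix $a,b$ and send $x_i\mapsto w^{s_i}x_iw^{t_i}$;
\item $B$, generated by $\tau_1$ and the maps which fix $a,b$ and send $x_i\mapsto a^{s_i}x_ia^{t_i}$.
\end{itemize}
In each case the listed automorphisms commute. Non-zero powers of $\tau_1\tau_2$ and of $\tau_1$ act non-trivially on $H=H_1(F_r)$, and an inner automorphism which fixes $a$ and $b$ is trivial. It follows that $A$ and $B$ are free abelian of rank $2r-3$.

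We claim that no non-trivial $\alpha\in A$ is conjugate in $\Out(F_r)$ to an element $\beta\in B$. Suppose otherwise. Elements of $B$ act unipotently on $H$, whereas $\tau_1\tau_2$ acts on the span of $a$ and $b$ with trace $3$. So $\alpha$ involves no power of $\tau_1\tau_2$ and acts trivially on $H$. Then $\beta$ acts trivially too. Thus $\beta$ fixes $a,b$ and sends $x_i\mapsto a^{s_i}x_ia^{-s_i}$, with some $s_i\neq0$.

For an automorphism $\varphi$ acting trivially on $H$, let $j_\varphi\colon H\to\Lambda^2H$ be its Johnson homomorphism. It sends the class of $y\in F_r$ to the class of $\varphi(y)y^{-1}$ in $[F_r,F_r]/[F_r,[F_r,F_r]]\cong\Lambda^2H$. Composing $\varphi$ with an inner automorphism adds to $j_\varphi$ a map of the form $y\mapsto v\wedge y$. Therefore the set
\[ N(\varphi)=\{y\in H\mid j_\varphi(y)\wedge y=0\} \]
depends only on the outer class of $\varphi$. Conjugating $\varphi$ moves this set by an automorphism of $H$.

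Now $j_\alpha(y)=\lambda(y)\,a\wedge b$ for a linear form $\lambda$ vanishing on $a$ and $b$. So $N(\alpha)=\ker\lambda$ is a subgroup of $H$. On the other hand, $j_\beta(b)=0$ and $j_\beta(x_i)=s_i\,a\wedge x_i$. If $s_i\neq0$, then $N(\beta)$ contains $b$ and $x_i$ but not $b+x_i$, so it is not a subgroup. This proves the claim.

By the claim, $(A\cap\pi)\times(B\cap\pi)\cong\Z^{4r-6}$ acts freely on $\Gamma$. Apply Proposition~\ref{prop:free} with $Z$ the torus of dimension $4r-6$.
\end{proof}

\subsection{Actions on surfaces}

From now on $X$ is a closed connected orientable surface, and the action need not be free. The orbit space $Q$ is a compact surface, whose boundary is the image of the fixed curves of reflections. If $Q$ is closed, then $q$ is a branched covering of degree $|G|$. In that case, with $\Q^w$ denoting the rational orientation system of $Q$, the map
\begin{equation}\label{eq:degree}
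q^*\colon H^2(Q;\Q^w)\to H^2(X;\Q) \quad\text{is an isomorphism.}
\end{equation}

\begin{proposition}\label{prop:five}
If $Q$ is closed and $\chi(Q)<0$, then $\TC{G}{\infty}(X)=5$.
\end{proposition}

\begin{proof}
The surface $Q$ is aspherical, $\cd\Gamma=2$, and non-trivial elements of $\Gamma$ have cyclic centralizers. Let $u$ generate $H^2(Q;\Q^w)$. By \eqref{eq:degree}, $c^*(u\times u)\neq0$. Apply Theorem~\ref{thm:lower} with $m=4$.
\end{proof}

We turn to the construction of planners.

\begin{proposition}\label{prop:torus}
If $Q$ is a torus, then $\TC{G}{2}(X)\leq3$.
\end{proposition}

\begin{proof}
Identify $Q$ with $\mathbb{R}^2/\Z^2$. Give $X$ a smooth structure for which $q$ is smooth, and is a local diffeomorphism away from finitely many points. The map
\[ \delta\colon X\times X\to Q,\qquad \delta(x,y)=q(x)-q(y), \]
has a finite set $K$ of critical points, and $\delta^{-1}(0)=R$. Call a subset of $X\times X$ \textit{good} if its inclusion is homotopic to a map into $R$. By Lemma~\ref{lem:R}, we need a cover by three good open sets.

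The compact subpolyhedron $R$ has a good neighbourhood, and this contains $\delta^{-1}(t)$ for all $t$ close to $0$. Over the connected set of regular values, $\delta$ is a fibre bundle. Hence every regular fibre is good. It follows that
\begin{equation}\label{eq:good}
\delta^{-1}(W)\text{ is good for every open disc $W$ of regular values.}
\end{equation}

Choose a non-empty finite family of horizontal circles in $Q$ which contains all critical values, and one vertical circle which contains none. These circles form a grid. Let $W_2$ be its complement, a union of open rectangles. Let $W_0$ be a union of small disjoint open discs about the vertices, whose closures contain no critical values.

Fix a Riemannian metric on $X\times X$. Choose $\varepsilon>0$ such that the open balls $B(z,2\varepsilon)$, $z\in K$, are contractible, pairwise disjoint, and disjoint from $\delta^{-1}(W_0)$. Let $\xi$ be a smooth vector field on $(X\times X)\setminus K$ with $d\delta(\xi)=(0,1)$. Its length is bounded outside the balls $B(z,\varepsilon/2)$. So there is $T>0$ such that the flow of $\xi$ is defined up to time $T$ at every point outside the balls $B(z,\varepsilon)$. Take $T$ smaller than half of each gap between the horizontal circles.

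The part of the grid outside $W_0$ consists of disjoint compact segments. Thicken them to disjoint open rectangles of width less than $T$, so that the vertical rectangles contain no critical values. Let $W_1$ be the union of these rectangles, and set
\begin{align*}
U_0&=\delta^{-1}(W_0)\cup\bigcup_{z\in K}B(z,2\varepsilon),\\
U_1&=\delta^{-1}(W_1)\setminus\bigcup_{z\in K}\overline{B(z,\varepsilon)},\\
U_2&=\delta^{-1}(W_2).
\end{align*}
These open sets cover $X\times X$. A disjoint union of good open sets is good, and so is a contractible set. Thus $U_0$ and $U_2$ are good by \eqref{eq:good}, as is the part of $U_1$ over the vertical rectangles.

Consider the part of $U_1$ over a horizontal rectangle $W$. The flow of $\xi$ deforms it into $\delta^{-1}(W+(0,T))$. The translated rectangle misses all the horizontal circles, so it consists of regular values. By \eqref{eq:good}, this part of $U_1$ is good as well.
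\end{proof}

\begin{proposition}\label{prop:boundary}
If $\partial Q\neq\emptyset$, then $\TC{G}{3}(X)\leq3$.
\end{proposition}

\begin{proof}
The surface $Q$ is homotopy equivalent to a graph. So it is the union of two proper open subsets whose inclusions are null-homotopic. Let $A_1$ and $A_2$ be their preimages in $X$, and fix $x_0\in X$.

The null-homotopies give sections of $\rho$ over $A_i\times\{x_0\}$. By Lemma~\ref{lem:components}, each of these selects a subfibration of $e_2$ with connected fibres. The surface $A_i$ has no compact component, so it is homotopy equivalent to a $1$-complex. Hence this subfibration has a section. Travelling from $x$ to $x_0$ and then from $x_0$ to $y$ gives a $(G,3)$-motion planner on each $A_i\times A_j$.

Choose a continuous function $f\colon X\to[0,1]$ which equals $1$ outside $A_1$ and $0$ outside $A_2$. The three open sets
\[ A_1\times A_1,\qquad A_2\times A_2,\qquad \{f(x)<\tfrac12<f(y)\}\sqcup\{f(y)<\tfrac12<f(x)\} \]
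cover $X\times X$. The two parts of the last set lie in $A_1\times A_2$ and $A_2\times A_1$, respectively. So each of the three sets admits a $(G,3)$-motion planner.
\end{proof}

\begin{proposition}\label{prop:mobius}
If $G=\Z/2$ and $Q$ is a M\"obius band, then $\TC{G}{\infty}(X)=3$.
\end{proposition}

\begin{proof}
Here $X$ is a torus, and the fixed set is a single non-separating circle. The space $R$ consists of two tori, the graphs of the two elements of $G$, glued along this circle. By the Mayer--Vietoris sequence, the two tori span $H_2(R;\F_2)$. So if $u$ generates $H^2(X;\F_2)$, then $\bar u=u\times1+1\times u$ vanishes on $R$.

The involution has a fixed point, so $\pi\to\Gamma$ is onto. Hence the generator of $H^1(Q;\F_2)$ pulls back to a non-zero class $a\in H^1(X;\F_2)$. Clearly $\bar a=a\times 1+1\times a$ vanishes on $R$.

The maps $\mathcal{P}_k(X)\to X$ given by $\gamma_i(0)$ and $\gamma_i(1)$ are homotopic, and $(\gamma_i(1),\gamma_{i+1}(0))$ lies in $R$. Therefore $\bar u$ and $\bar a$ lie in $\ker e_k^*$ for every $k$. Since $\bar u\bar a=u\times a+a\times u\neq0$, Theorem~\ref{thm:schwarz}(2) gives the lower bound. The upper bound is Proposition~\ref{prop:boundary}.
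\end{proof}

The following theorem collects the results of this subsection.

\begin{theorem}\label{thm:surfaces}
Let a finite group $G$ act on a closed connected orientable surface $X$. Then $\TC{G}{\infty}(X)$ is given by the table below.
\begin{center}
\upshape
\begin{tabular}{@{}lcc@{}}\toprule
Orbit space $Q$ & Any $G$ & $G$ of prime order\\ \midrule
closed, $\chi(Q)<0$ & $5$ & $5$\\
sphere, torus or Klein bottle & $3$ & $3$\\
with boundary, $\chi(Q)<0$ & $3$ & $3$\\ \midrule
projective plane & $2$ or $3$ & $2$\\
M\"obius band & $2$ or $3$ & $3$\\
annulus & $2$ or $3$ & $2$\\
disc & $1$, $2$ or $3$ & $1$\\ \bottomrule
\end{tabular}
\end{center}
In particular, the value $4$ never occurs.
\end{theorem}

\begin{proof}
The first row is Proposition~\ref{prop:five}. We consider the remaining rows.

\textit{Upper bounds.} The bound $3$ holds for the sphere by Theorem~\ref{thm:criterion}(3), for the torus by Proposition~\ref{prop:torus}, and for surfaces with boundary by Proposition~\ref{prop:boundary}. Suppose that $Q$ is a projective plane or a Klein bottle, and let $G^+$ be the orientation-preserving subgroup. Then $X/G^+$ is the orientation cover of $Q$, so it is a sphere or a torus. The bound $3$ follows from Theorem~\ref{thm:BK}(1).

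\textit{Lower bounds.} Theorem~\ref{thm:BK}(2) gives the bound $3$ for the sphere, the torus, and surfaces with boundary and $\chi(Q)<0$. It gives the bound $2$ for the annulus and the M\"obius band. For the Klein bottle, apply Proposition~\ref{prop:free} to $Z=X\times\{x_0\}$ with $m=2$ and $V=\Q^w$, using \eqref{eq:degree}. For the projective plane, a global planner would make $q$ null-homotopic. This is impossible, because $q$ lifts to a map $X\to S^2$ of non-zero degree.

\textit{Prime order.} In the last four rows $G$ contains an orientation-reversing element, so $G=\Z/2$. If $Q$ is a projective plane, then the involution is free and $X=S^2$, so Theorem~\ref{thm:BK}(3) applies. If $Q$ is a disc or an annulus, then $X$ is the double of $Q$, and Theorem~\ref{thm:BK}(4) gives the upper bounds $1$ and $2$. The M\"obius band is covered by Proposition~\ref{prop:mobius}.
\end{proof}

\section{Closing comments}

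\subsection{Relation of $\TC{G}{\infty}(X)$ and $TC(X/G)$}

For a free action, planners on $X/G$ lift to $(G,2)$-motion planners on $X$, so $\TC{G}{\infty}(X)\leq TC(X/G)$. The calculations above exhibit three kinds of behaviour.
\begin{itemize}
\item Equality holds in Theorems~\ref{thm:hyperbolic} and~\ref{thm:out}. In particular, Corollary~\ref{cor:antipodal} recovers the known value $TC=5$ for closed non-orientable surfaces of genus at least three. Finding such a route to that value was a motivation for \cite{CG}.
\item The inequality is strict for every free action on a torus whose orbit space is a Klein bottle, since the Klein bottle has $TC=5$ \cite{CohenV}.
\item Without freeness the inequality can fail. In Proposition~\ref{prop:mobius} the effective topological complexity is $3$, while the M\"obius band has $TC=2$.
\end{itemize}

\subsection{Open problems}

Our results leave the following questions unanswered.
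\begin{itemize}
\item Determine $\TC{G}{\infty}(X)$ in the last four rows of Theorem~\ref{thm:surfaces} when the order of $G$ is not prime. We do not know whether the value depends only on the orbit space.
\item Complete the classification for non-orientable $X$. The proof of Proposition~\ref{prop:five} applies with twisted coefficients on $X$, but the cases $\chi(Q)\geq0$ involve $2$-torsion classes which the rational arguments above do not detect.
\item Decide whether one jump is always enough on a surface, that is, whether $\TC{G}{2}(X)=\TC{G}{\infty}(X)$. The planners of Proposition~\ref{prop:boundary} use two jumps.
\end{itemize}

\end{document}
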